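# Short proofs of Chiba's extended Painlevé test and its application to the first Painlevé hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba proved that a quasi-homogeneous system has a maximal family of Laurent series solutions exactly when an associated vector field is linearizable on its unstable manifold, with semisimple integer spectrum. We prove this with one power series recursion and a dimension count: after a change of the independent variable, the family of solutions is itself the linearizing map. We also give a short proof of his formula for the Kovalevskaya exponents of the first Painlevé hierarchy.

## 1. Statements

The main result of [1] is the *extended Painlevé test*, which consists of Theorem 3.4 and Proposition 3.5 there. Its main application is Theorem 4.1 there. These are Theorems 1, 2 and 3 below.

### Setting

Give $x_1,\dots,x_m,z$ positive integer weights $p_1,\dots,p_m,r$. Put $s=r+1$ and $p=\operatorname{diag}(p_i)$. Hypotheses (A1)–(A3) of [1] on a polynomial system say that every monomial in the $i$-th right-hand side has weight at most $p_i+1$ and congruent to $p_i+1$ modulo $s$. Equivalently, the system is

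$$\frac{dx}{dz}=F(x,z,1),\tag{1}$$

where $F_i(x,z,\varepsilon)$ is a weighted homogeneous polynomial of weight $p_i+1$ and $\varepsilon$ has weight $s$.

Fix a *balance*, that is, a vector $c\ne0$ with $F(c,0,0)=-pc$. Its *Kovalevskaya exponents* are the eigenvalues of
$$K=p+\partial_xF(c,0,0).$$
Let $d$ be the number of exponents with positive real part, counted with multiplicity. A *Laurent solution* is a formal solution of (1) of the form
$$x_i=T^{-p_i}\Big(c_i+\sum_{n\ge1}a_{i,n}T^n\Big),\qquad T=z-z_0.$$
A *$q$-parameter family* of series is one indexed injectively by a nonempty open subset of $\mathbb C^q$, with each coefficient holomorphic in the parameters. We count $z_0$ as a coefficient.

Choose $j$ with $c_j\neq0$. In coordinates $(X,Z,\varepsilon)$ on $\mathbb C^{m+2}$, define
$$E=(pX,\,rZ,\,s\varepsilon),\qquad G=(F(X,Z,\varepsilon),\,\varepsilon,\,0),\qquad h=-\frac{p_jX_j}{F_j},\qquad V=E+hG.$$

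The vector field $V$ has zero $X_j$-component and is invariant under weighted scaling. Its restriction to $\{X_j=1\}$ is Chiba's field (3.3) on the $j$-th chart of weighted projective space. Weighted scaling by $c_j^{1/p_j}$ carries that hyperplane and his point (3.5) to
$$H=\{X_j=c_j\},\qquad P=(c,0,0).$$
We therefore work on $H$. Let $J$ be the Jacobian of $V|_H$ at $P$.

**Theorem 1.** *The field $V$ vanishes at $P$. The eigenvalues of $J$ are $r$, $s$, and the Kovalevskaya exponents with one copy of $-1$ removed.*

Let $U$ be the sum of the generalized eigenspaces of $J$ whose eigenvalues have positive real part. Thus $\dim U=d+2$. The *unstable manifold* $W^u$ is the germ at $P$ of an invariant complex submanifold with tangent space $U$.

**Theorem 2 (extended Painlevé test).** *Every Laurent solution converges for small $T\ne0$, and no family of them has more than $d+1$ parameters. The following are equivalent.*

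**(a)** *There is a $(d+1)$-parameter family of Laurent solutions.*

**(b)** *(i) The exponents with positive real part are integers, (ii) $J|_U$ is semisimple, and (iii) $V|_{W^u}$ is linearizable by a local analytic transformation.*

**(c)** *The Laurent solutions are parametrized bijectively by $z_0\in\mathbb C$ and $d$ further free parameters $\alpha\in\mathbb C^d$, with coefficients polynomial in $(z_0,\alpha)$.*

*In particular, there is an $m$-parameter family if and only if all exponents except one $-1$ are positive integers, $J$ is semisimple, and $V|_H$ is analytically linearizable at $P$.*

For the application, recall the Lenard differential polynomials $L_i[u]$, defined by
$$L_0=1,\qquad L_{i+1}'=\mathcal RL_i,\qquad \mathcal R=\partial^3-4u\partial-2u'.$$
For $i\geq1$, $L_i$ has no constant term, has linear part $-2u^{(2i-2)}$, and is homogeneous of weight $2i$ when $u^{(n)}$ has weight $n+2$. The first Painlevé equation of order $2m$ is
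$$L_{m+1}[u]=-4z,\qquad u=2x.$$
It is a $2m$-dimensional system (1) for $x_i=x^{(i-1)}$, with $p_i=i+1$ and $r=2m+2$.

**Theorem 3.** *The balances of this system correspond to $x=\frac12k(k+1)T^{-2}$, $1\le k\le m$. The exponents of the $k$-th balance are*
$$\begin{gathered}2,4,\dots,2m-2k;\qquad 2k+3,2k+5,\dots,2m+1;\\ 2m+4,2m+6,\dots,2m+2k+2;\qquad -1,-3,\dots,-(2k-1).\end{gathered}$$
*This balance has a family of convergent Laurent solutions with $2m-k+1$ free parameters, including $z_0$.*

### Previous proofs and what is new

Chiba proves the test in three stages:

1. He builds a general formal solution in the powers $T^{\lambda}$, with $\lambda$ running over the exponents, and in $\log T$.
2. He obtains the convergence of its unstable part from the unstable manifold theorem.
3. He invokes a criterion from normal form theory for the absence of logarithms (his Proposition A.3, stated without proof).

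Goriely [2] had obtained a similar result for autonomous systems, also through normal forms. Hu and Yan [3] treat principal balances ($d=m-1$) and characterize them differently, by a regularizing change of variables built one resonance at a time. The recent paper [4] still refers to [1] for the test.

For Theorem 3, the balances were found by Shimomura [5]. Chiba obtains the exponents from an inhomogeneous difference equation, a cancellation in a hypergeometric sum, and two changes of variables to Hamiltonian form.

What is new here is the proofs.

* Theorem 2 is proved with ordinary power series. Logarithmic series, Poincaré–Dulac theory and existence theorems for invariant manifolds are not used. A single series gives the convergence and, under (a), both the unstable manifold and its linearization.
* The exponents in Theorem 3 come from one linearized identity, which moves two exponents at each step from $k-1$ to $k$. We also verify the compatibility conditions behind the parameter count, which the proof in [1] does not check.

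The ingredients are classical. The convergence estimate is Cauchy's majorant method. Using Laurent solutions as coordinates goes back to Adler and van Moerbeke [6], and the change of independent variable in Lemma 4 is used in [1, 3]. Equation (5) is the invariance equation of the parametrization method [7]. Weiss [8] used Miura transformations to relate branches in the Painlevé analysis of the KdV hierarchy, whose balances and resonances are also studied in [9]. Condition (11) is the trivial monodromy condition of Duistermaat and Grünbaum [10].

## 2. Proof of Theorem 1

Put $e=(pc,0,0)$. The balance equation gives $E(P)=e$, $G(P)=-e$ and $h(P)=1$. Hence $V(P)=0$.

The Jacobian $A$ of $E+G$ at $P$ is block triangular, with diagonal blocks $K,r,s$. Euler's identity gives $\partial_xF(c,0,0)\,pc=-(p+1)pc$, so $Ae=-e$. Since $V=(E+G)+(h-1)G$,
$$J\xi=A\xi-dh_P(\xi)\,e\qquad(\xi\in T_PH).$$
The vector $e$ is transverse to $H$. So $J$ is the map induced by $A$ on $\mathbb C^{m+2}/\mathbb Ce\cong T_PH$, and its spectrum is that of $A$ with one $-1$ removed. ∎

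## 3. Proof of Theorem 2

An *arc* is a formal power series $\gamma(w)=P+\sum_{n\ge1}\gamma_nw^n$ in $H$ satisfying
$$w\gamma'(w)=V(\gamma(w)).$$
Its last component is $\eta w^s$ for some constant $\eta$. Call the arc *normalized* if $\eta=1$.

### Laurent solutions are arcs

**Lemma 4.** *The substitution $x_i=w^{-p_i}X_i$, $z=w^{-r}Z$ gives a bijection between normalized arcs and Laurent solutions. It preserves convergence, and the coefficients on either side are polynomials in those on the other. The pole $z_0$ is the $Z$-component of $\gamma_r$.*

*Proof.* When $\varepsilon=w^s$, homogeneity turns the arc equation into
$$\frac{dx}{dw}=h(\gamma)\,F(x,z,1),\qquad \frac{dz}{dw}=h(\gamma).\tag{2}$$
Since $h(P)=1$, a normalized arc has $z=z_0+w+O(w^2)$. Inverting this series makes $x$ a Laurent solution.

Conversely, given a Laurent solution, there is a unique series $w=T+O(T^2)$ with $x_j=c_jw^{-p_j}$. Then $\gamma=((w^{p_i}x_i)_i,\,w^rz,\,w^s)$ is a power series in $w$ that lies in $H$ and starts at $P$. By the chain rule, $dx/dw=(dz/dw)F(x,z,1)$. The $j$-th component of this equation says that $dz/dw=h(\gamma)$, so (2) holds.

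The two constructions are mutually inverse. They use only products, powers of series with constant term $1$, and composition and inversion of series tangent to the identity. These operations preserve convergence and are polynomial on coefficients. ∎

### Counting arcs

Put
$$N_n=\ker(n-J),\qquad N=\bigoplus_{n\ge1}N_n\subseteq U.$$
Conditions (i) and (ii) together say exactly that $N=U$. For $y=\sum y_n\in N$ and $w\in\mathbb C$, write $w\cdot y=\sum w^ny_n$.

**Lemma 5.** *Every arc converges. A family of arcs has at most $\dim U$ parameters. If some family has $\dim U$ parameters, then (b) holds.*

*Proof.* Write $V(P+\xi)=J\xi+Q(\xi)$, where $Q=\sum_{|\nu|\ge2}Q_\nu\xi^\nu$. The arc equation is
$$(n-J)\gamma_n=R_n(\gamma_1,\dots,\gamma_{n-1})\qquad(n\ge1),\tag{3}$$
where the polynomial $R_n$ is the coefficient of $w^n$ in $Q(\gamma-P)$.

*One series contains all arcs.* Choose linear maps $B_n$ such that $(n-J)B_n$ is the identity on the image of $n-J$. Without asking whether (3) is solvable, define polynomial maps on $N$ by
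$$\phi_n(y)=y_n+B_nR_n(\phi_1(y),\dots,\phi_{n-1}(y)).\tag{4}$$
By induction, $\phi_n(w\cdot y)=w^n\phi_n(y)$, and the linear part of $\phi_n$ is $y_n$. If $\gamma$ is an arc, then $y_n:=\gamma_n-B_n(n-J)\gamma_n$ lies in $N_n$, and (3) gives $\gamma_n=\phi_n(y)$ for all $n$. So every arc is determined by its point $y\in N$.

*The series converges.* For large $n$ we have $B_n=(n-J)^{-1}$, so $\beta=\sup_n\|B_n\|$ is finite. Use the maximum norm, and choose $C,\delta>0$ with $\sum|Q_\nu|\sigma^{|\nu|}\le C\sigma^2$ for $0\le\sigma\le\delta$. Put $\|y\|=\sum|y_n|$ and $S_n=\sum_{l\le n}|\phi_l(y)|$. Summing (4) gives
$$S_n\le\|y\|+\beta C S_{n-1}^2\qquad\text{whenever }S_{n-1}\le\delta.$$
By induction, $S_n\le2\|y\|$ for all $n$ if $2\|y\|\le\delta$ and $4\beta C\|y\|\le1$. Applying this to $2\cdot y$ gives $|\phi_n(y)|\le2^{-n}\delta$ on a neighbourhood of $0$. Hence
$$\Phi(y)=P+\sum_n\phi_n(y)=P+y+O(\|y\|^2)$$
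is holomorphic near $0\in N$. Every arc has the form $\Phi(w\cdot y)$, and therefore converges.

*Dimension count.* A $q$-parameter family of arcs gives an injective holomorphic map from an open subset of $\mathbb C^q$ to $N$. By the constant rank theorem, this map is an immersion wherever its rank is maximal. Hence $q\le\dim N\le\dim U$.

Suppose $q=\dim U$. Then $N=U$, and $\gamma_n=\phi_n(y)$ solves (3) for all $y$ in a nonempty open subset of $N$. Each of these equations is polynomial in $y$, so it holds for every $y$. Thus $\Phi(w\cdot y)$ is always an arc. For small $y$, its equation at $w=1$ reads
$$D\Phi(y)\,Jy=V(\Phi(y)).\tag{5}$$
So $\Phi$ parametrizes an invariant manifold tangent to $U$ and linearizes $V$ on it.

This manifold is $W^u$, because there is only one such germ. Indeed, write two of them as graphs over $U$, with values in the complementary spectral subspace. If the graphs differed, the lowest-order term $\psi$ of their difference would satisfy $D\psi(y)Jy=J\psi(y)$. Then $\psi(y)=e^{tJ}\psi(e^{-tJ}y)\to0$ as $t\to+\infty$, a contradiction. ∎

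### Conclusion of the proof

Convergence of Laurent solutions follows from Lemmas 4 and 5.

**The bound, and (a) ⇒ (b).** A $q$-parameter family of Laurent solutions gives a $q$-parameter family of normalized arcs $\gamma$. The arcs $\gamma(\mu w)$, with $\mu$ near $1$, form a $(q+1)$-parameter family, because the last component $\mu^sw^s$ determines $\mu$. By Lemma 5, $q+1\le d+2$, and equality implies (b).

**(b) ⇒ (c).** Now $N=U$. Let $\Psi(y)=P+y+O(\|y\|^2)$ be a linearizing parametrization of $W^u$. For every $y\in N$, the series $\gamma(w)=\Psi(w\cdot y)$ is an arc, with
$$\gamma_n=y_n+(\text{a polynomial in }y_1,\dots,y_{n-1}).\tag{6}$$
By (3), if two arcs agree below order $n$, their $n$-th coefficients differ by an element of $N_n$. So every arc arises in this way from exactly one $y$.

It remains to make $z_0$ and $\eta$ two of the coordinates. Regard $Z$ and $\varepsilon$ as linear forms on $T_PH$. The last two components of $V$ give
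$$\varepsilon\circ J=s\,\varepsilon,\qquad (Z-\varepsilon)\circ J=r\,(Z-\varepsilon).$$
A left eigenvector vanishes on the generalized eigenspaces of all other eigenvalues, so it is nonzero on that of its own. Hence $\varepsilon|_{N_s}\ne0$ and $Z|_{N_r}=(Z-\varepsilon)|_{N_r}\ne0$.

Complete $Z(y_r)$ and $\varepsilon(y_s)$ by $\alpha_1,\dots,\alpha_d$ to linear coordinates adapted to $N=\bigoplus N_n$. By (6), replacing the first two with $z_0=Z(\gamma_r)$ and $\eta=\varepsilon(\gamma_s)$ is a triangular polynomial automorphism. Setting $\eta=1$ and applying Lemma 4 gives (c).

**(c) ⇒ (a)** is immediate.

Finally, $d\le m-1$ because $-1$ is an exponent. An $m$-parameter family therefore forces $d=m-1$, and in that case $W^u$ is a full neighbourhood of $P$ in $H$. This gives the last assertion. ∎

**Remark (the convention $r=0$).** When the leading part of the system does not contain $z$, Chiba also allows $r=0$, $s=1$. Then each $z_0$ has its own fixed point $P=(c,z_0,0)$, and $\dim U=d+1$. The same proofs give Theorems 1 and 2 at that point, with $z_0$ held fixed and not counted as a parameter. For an autonomous system, translation restores the parameter $z_0$.

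**Remark (blow-ups).** Under (b), the coordinates $(\alpha,z_0,\eta)$ on $W^u$ have as weights the positive exponents, $r$ and $s$. The map $(\alpha,z_0,w)\mapsto\gamma(w)$, with $\eta=1$, is a chart of the corresponding weighted blow-up. In it the integral curves are the disjoint lines $(\alpha,z_0)=\text{const}$. Chiba's algorithm for the global space of initial conditions [1, §3.3] takes Theorem 2 as its input, and we do not redo it here.

## 4. Proof of Theorem 3

### The balances

For $u=bT^{-2}$,
$$\mathcal R\,T^n=(n-1)\big(n(n-2)-4b\big)T^{n-3}.\tag{7}$$
So $L_i[u]=A_iT^{-2i}$, where $A_0=1$ and
$$(i+1)A_{i+1}=2(2i+1)\big(i(i+1)-b\big)A_i.$$
Hence $L_{m+1}[u]=0$ exactly when $u=u_k:=k(k+1)T^{-2}$ with $0\le k\le m$. For $u_k$ we have $A_1,\dots,A_k\neq0$.

### The exponents

Put $L_i^\pm=L_i[v^2\pm v']$. We use the classical Miura identity
$$(\partial-2v)L_i^++(\partial+2v)L_i^-=0.\tag{8}$$
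It is clear for $i=0$. Assume it for $i$, and put $M=(\partial-2v)L_i^+$. For $u=v^2\pm v'$, expansion shows that $\mathcal R=(\partial\pm2v)\,\partial\,(\partial\mp2v)$. Therefore
$$(L_{i+1}^\pm)'=\pm M''+2vM'.$$
Subtracting and integrating gives $L_{i+1}^+-L_{i+1}^-=2M'$, as neither side has a constant term. Adding gives $(L_{i+1}^++L_{i+1}^-)'=4vM'$. Together these are (8) for $i+1$.

Define the polynomial $\chi_k$ by
$$L_{m+1}[u_k+tT^{\lambda-2}]=-2t\,\chi_k(\lambda)\,T^{\lambda-2m-2}+O(t^2).\tag{9}$$
From the linear part of $L_{m+1}$,
$$\chi_0(\lambda)=(\lambda-2)(\lambda-3)\cdots(\lambda-2m-1).$$
For $1\le k\le m$, take $v=k/T+tT^{\lambda-1}$. Modulo $t^2$,
$$v^2+v'=u_{k-1}+t(\lambda+2k-1)T^{\lambda-2},\qquad v^2-v'=u_k-t(\lambda-2k-1)T^{\lambda-2}.$$
The coefficient of $t$ in (8), with $i=m+1$, gives
$$(\lambda-2k-1)(\lambda-2m-2+2k)\,\chi_k=(\lambda+2k-1)(\lambda-2m-2-2k)\,\chi_{k-1}.\tag{10}$$
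So passing from $\chi_{k-1}$ to $\chi_k$ moves just two roots:
$$2k+1\ \longmapsto\ 1-2k,\qquad 2m+2-2k\ \longmapsto\ 2m+2+2k.$$
Starting from $2,3,\dots,2m+1$, we obtain the $2m$ distinct numbers listed in Theorem 3.

For each root $\lambda$ of $\chi_k$, the function $T^{\lambda-2}$ solves the linearization of $L_{m+1}[u]=0$ at $u_k$. Written as a first-order system, this says that $(1,\ \lambda-2,\ (\lambda-2)(\lambda-3),\dots)$ is an eigenvector of $K$ with eigenvalue $\lambda$. Since $K$ has size $2m$, these are all its eigenvalues.

### The free parameters

Fix $k$ and $z_0$. Consider series $u=u_k+\sum_{n\ge1}a_nT^{n-2}$ with
$$a_1=a_3=\dots=a_{2k+1}=0,\tag{11}$$
and put $\Delta=L_{m+1}[u]+4z$. Two facts hold for every such $u$.

**(A)** *The even part of each $L_i[u]$ is $O(T^{-2k})$, and its odd part is $O(T)$.*

This holds for $L_0$. Suppose it holds for $L_i$. By (7), the operator $\mathcal R$ belonging to $u_k$ kills $T^{-2k}$ and $T$. Also, $u-u_k$ has even part $O(1)$ and odd part $O(T^{2k+1})$. Hence $L_{i+1}'=\mathcal RL_i$ has odd part $O(T^{-2k-1})$ and even part $O(1)$. This proves (A) for $L_{i+1}$.

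**(B)** *$\operatorname{Res}(L_l'\Delta)=0$ for every $l$.*

Both $\partial$ and $\mathcal R$ are skew for the pairing $\operatorname{Res}(fg)$ at $T=0$. Therefore
$$\operatorname{Res}(L_l'L_{m+1})=\operatorname{Res}(L_{l-1}'L_{m+2})=\dots=\operatorname{Res}(L_0'L_{m+l+1})=0.$$
Moreover $\operatorname{Res}(zL_l')=-\operatorname{Res}L_l=0$ by (A). This proves (B).

Now solve $\Delta=0$ order by order. By (9) and homogeneity, the coefficient of $T^{n-2m-2}$ in $\Delta$ is
$$-2\chi_k(n)a_n+\rho_n(z_0,a_1,\dots,a_{n-1}),$$
with $\rho_n$ a polynomial. Suppose $a_1,\dots,a_{n-1}$ respect (11) and solve the earlier equations. For the series truncated there, $\Delta=\rho_nT^{n-2m-2}+\cdots$.

* If $n$ is odd and at most $2m+1$, or even and at most $2m-2k$, then $\rho_n=0$ by (A).
* If $n=2m+2+2l$ with $1\le l\le k$, then (B) reads $-2lA_l\rho_n=0$, so $\rho_n=0$.

We can thus take $a_n=0$ whenever (11) requires it, and choose $a_n$ freely at each of the $2m-k$ positive exponents. For all other $n$ we have $\chi_k(n)\ne0$, and $a_n$ is determined. Together with $z_0$, this gives $2m-k+1$ free parameters. The series converge by Theorem 2. ∎
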